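\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers

\newcommand{\CC}{{\mathbb C}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calos}{\calo_S}
\newcommand{\calox}{\calo_X}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{sit}[defn]{}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\begin{document}
\title{Lifting free divisors by unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S25; Secondary 17B66, 13F15}
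\keywords{free divisors, logarithmic vector fields, liftable vector fields,
Koszul relations}

\begin{abstract}
Let $\vp:X\to S$ be a holomorphic map of smooth germs and $f$ an equation of a
free divisor in $S$ whose logarithmic vector fields all lift to $X$. Buchweitz
and Pike showed that $f\circ\vp$ is reduced and defines a free divisor whenever
$T^1_{X/S}$ is Cohen--Macaulay of codimension $2$. We give an elementary proof
of this theorem, and of their more general version in which $f\circ\vp$ may have
multiple factors. The homological core of the original argument is replaced by
one linear identity and the reduction of a fraction to lowest terms.

As an application we obtain a necessary and sufficient condition for freeness
that involves no lifting, and we recover the variant of the theorem for Euler
vector fields.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

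Let $f$ be a reduced function germ on $S=(\CC^m,0)$. A vector field $\eta$ on
$S$ is \emph{logarithmic} along $f$ if $f$ divides $\eta(f)$, and $V(f)$ is a
\emph{free divisor} if the module $\Der_S(-\log f)$ of these vector fields has a
basis. The notion is due to Saito \cite{Saito}. Plane curves, reflection
arrangements, and the discriminants of many versal deformations are examples.

New examples can be sought among the preimages of known ones under maps
$\vp:X=(\CC^n,0)\to S$. Constructions of this type were given by Mond--Schulze
\cite[Theorem 4.1]{MS} and Buchweitz--Conca \cite[Theorem 4.1]{BC}. Buchweitz
and Pike \cite[Theorems 3.4 and 3.5]{BP} found general conditions under which
\[
\Der_X(-\log f\vp)\cong T^0_{X/S}\oplus\vp^*\Der_S(-\log f)
\]
and this module is free; here $T^0_{X/S}$ consists of the vector fields that
annihilate the components of $\vp$. Their theorems apply to versal deformations
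of complete intersection curves, to castling, and to many quotients by reductive
groups. A decomposition of the same shape appears in recent work of
Benedetti--Faenzi--Marchesi on polar representations \cite[Theorem 1.1]{BFM}.

The proof in \cite{BP}, the only one in full generality that we know of, studies
the singular locus $\Sigma$ of $V(f)$ as a scheme. By Aleksandrov's theorem
\cite{Aleksandrov}, $\calo_\Sigma$ has a free resolution of length two. An
acyclicity criterion shows that this resolution remains exact on $X$, and the
kernel--cokernel sequence of a composition then compares it with the
Zariski--Jacobi sequence of $\vp$. Finally, $f\vp$ is seen to be reduced by
writing the local ring of its singular scheme as an extension of two
Cohen--Macaulay modules.
\medskip

We start instead from a question of linear algebra. Suppose that $f\vp\neq0$,
that $\eta_1,\dots,\eta_m$ is a basis of $\Der_S(-\log f)$, and that $\xi$ is
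logarithmic along $f\vp$. Then $d\vp(\xi)=\sum_k c_k\,(\eta_k\circ\vp)$ for
unique meromorphic functions $c_k$ on $X$.
\begin{center}
\emph{What can the denominators of the $c_k$ be?}
\end{center}
The obvious logarithmic vector fields on $S$ show at once that each denominator
divides $f\vp$ and the pullback of every partial derivative of $f$. So the $c_k$
are holomorphic if $\vp^{-1}(\Sigma)$ contains no hypersurface. If moreover each
$\eta_k$ has a lift $\xi_k$, then $\xi-\sum_kc_k\xi_k$ lies in $T^0_{X/S}$, and
the decomposition follows.

This argument needs neither Aleksandrov's theorem nor Saito's criterion, and no
acyclicity lemma or diagram chase. The reducedness of $f\vp$ comes from the chain
rule. Homological algebra enters only when the Auslander--Buchsbaum formula
translates the Cohen--Macaulay hypothesis into the freeness of $T^0_{X/S}$.
\medskip

In \S\ref{sec:background} we fix notation and list the textbook facts that we
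use.

The computation of denominators is Lemma \ref{lem:key} in \S\ref{sec:main}, and
the two theorems of Buchweitz--Pike follow as Theorems \ref{thm:general} and
\ref{thm:cm}. The statement of the Lemma has close antecedents. It is in
substance the smooth case of \cite[Lemma 2.14]{BP}, and Mond
\cite[Proposition 2.2(1)]{Mond} proved it by counting depths when $\vp$ is
algebraically transverse to $V(f)$ away from the origin. The identity in our
proof is also classical: it is the homotopy showing that Koszul homology is
killed by the defining ideal \cite[Proposition 1.6.5]{BH}, and the same kind of
contraction underlies the pairing of logarithmic forms with logarithmic vector
fields in \cite[\S1]{Saito}. Our contribution is the observation that this
identity suffices. In checking the hypotheses of the first theorem from those of
the second we follow \cite{BP}.

Since Lemma \ref{lem:key} does not mention lifts, it also applies when they do
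not exist. We use this in \S\ref{sec:nolifts} to recover and extend
\cite[Corollary 4.2]{BP}. That section is not needed for the main results.

\section{Vector fields and free divisors}
\label{sec:background}

\begin{sit}
Throughout, $\vp=(\vp_1,\dots,\vp_m):X=(\CC^n,0)\to S=(\CC^m,0)$ is a
holomorphic germ, $s_1,\dots,s_m$ are the coordinates on $S$, and
$\partial_i=\partial/\partial s_i$. We abbreviate $u\circ\vp$ to $u\vp$.
Representatives are taken so small that an analytic germ of codimension at least
$2$ has this property at each of its points. The empty set is allowed every
codimension, and accordingly the zero module counts as Cohen--Macaulay of
codimension $2$.
\end{sit}

\subsection*{Vertical and liftable vector fields}

\begin{sit}
Write $T^0_X$ and $T^0_S$ for the modules of vector fields on $X$ and $S$. The
Jacobian matrix of $\vp$ defines the $\calox$--linear map
\[
J:T^0_X\longrightarrow\calox^m,\qquad
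J(\xi)=(\xi(\vp_1),\dots,\xi(\vp_m)).
\]
As $X$ and $S$ are smooth, the tangent cohomology modules of $\vp$ are
\[
T^0_{X/S}=\ker J\qquad\text{and}\qquad T^1_{X/S}=\coker J,
\]
and the reader may take these as definitions. Elements of $T^0_{X/S}$ are called
\emph{vertical}. By Nakayama's lemma, the support of $T^1_{X/S}$ is the
\emph{critical locus} $C(\vp)$, where $\vp$ is not a submersion.
\end{sit}

\begin{sit}
For $\eta=\sum_i a_i\partial_i\in T^0_S$ put
$\eta\vp=(a_1\vp,\dots,a_m\vp)\in\calox^m$. A \emph{lift} of $\eta$ is a vector
field $\xi\in T^0_X$ with $J(\xi)=\eta\vp$. The \emph{Kodaira--Spencer map}
$\delta_{KS}:T^0_S\to T^1_{X/S}$ takes $\eta$ to the class of $\eta\vp$, so
$\delta_{KS}(\eta)=0$ says exactly that $\eta$ has a lift.
\end{sit}

\subsection*{Free divisors}

\begin{defn}
For a function $h$ on a smooth germ $Y$, set
\[
\Der_Y(-\log h)=\{\xi\in T^0_Y:\ \xi(h)\in h\calo_Y\},
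\]
and let $\Sigma(h)$ be the set on which $h$ and $dh$ both vanish. We say that $h$
defines a \emph{free divisor} if $h$ is nonzero and reduced, that is, squarefree,
and $\Der_Y(-\log h)$ is a free $\calo_Y$--module. A basis then has $\dim Y$
elements, because $hT^0_Y\subseteq\Der_Y(-\log h)\subseteq T^0_Y$.
\end{defn}

\begin{sit}
\label{sit:facts}
From local analytic geometry (see, e.g., \cite[Chapter I]{GLS}) we need the
following, for a smooth germ $Y$.
\begin{enumerate}[\rm(i)]
\item\label{fact:ufd}
The ring $\calo_Y$ has unique factorization. The zero set of a nonzero nonunit
has codimension $1$, and it determines the prime factors of that function up to
units.
\item\label{fact:reduced}
A function $h\in\calo_Y$ is nonzero and reduced if and only if $\Sigma(h)$ has
codimension at least $2$.
\item\label{fact:submersion}
A submersion is locally a projection. In particular, under a submersion the
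preimage of an analytic set of codimension at least $2$ has codimension at least
$2$.
\end{enumerate}
\end{sit}

\begin{sit}
\label{sit:AB}
The Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH} states that
$\projdim N+\depth N=n$ for every finitely generated $\calox$--module $N\neq0$.
We use it in this form: \emph{if the cokernel $N$ of a map of finite free
$\calox$--modules is supported in codimension at least $2$, then the kernel is
free if and only if $N$ is Cohen--Macaulay of codimension $2$.} Indeed, the kernel
is free exactly when $\projdim N\le2$. For $N\ne0$ this means $\depth N\ge n-2$,
while $\depth N\le\dim N\le n-2$ in any case.
\end{sit}

It is well known that multiplicities do not affect logarithmic vector fields
(\cite[p.~313]{HM}, \cite[Lemma 3.2]{BP}). We include the proof.

\begin{lemma}
\label{lem:mult}
For nonzero $h\in\calox$, the module $\Der_X(-\log h)$ depends only on the zero
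set of $h$.
\end{lemma}

\begin{proof}
Let $p$ be a prime factor of $h$, say $h=p^ku$ with $p\nmid u$. Then
$\xi(h)\equiv kp^{k-1}u\,\xi(p)$ modulo $p^k$, so $p^k\mid\xi(h)$ if and only if
$p\mid\xi(p)$. Thus $\xi$ is logarithmic along $h$ if and only if $p\mid\xi(p)$
for every prime factor $p$ of $h$.
\end{proof}

\section{The Main Results}
\label{sec:main}

\begin{sit}
\label{sit:setup}
From now on $f\in\calos$ defines a free divisor with singular locus
$\Sigma=\Sigma(f)$, and $\eta_1,\dots,\eta_m$ is a basis of $\Der_S(-\log f)$.
Put
\[
F=f\vp,\qquad F_i=(\partial_if)\vp,\qquad
M=\sum_{k=1}^m\calox\cdot\eta_k\vp\ \subseteq\ \calox^m.
\]
Thus $\vp^{-1}(\Sigma)=V(F,F_1,\dots,F_m)$, and $M$ contains $\eta\vp$ for every
$\eta\in\Der_S(-\log f)$. We write $e_1,\dots,e_m$ for the standard basis of
$\calox^m$.
\end{sit}

\begin{lemma}
\label{lem:key}
If $F\neq0$ and $\vp^{-1}(\Sigma)$ has codimension at least $2$, then $M$ is free
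with basis $\eta_1\vp,\dots,\eta_m\vp$, and
\[
\Der_X(-\log F)=J^{-1}(M).
\]
\end{lemma}

\begin{proof}
The vector fields $f\partial_i$ and
$(\partial_if)\partial_j-(\partial_jf)\partial_i$ are logarithmic along $f$, so
\begin{equation}
\label{eqn:trivial}
Fe_i\in M\qquad\text{and}\qquad F_ie_j-F_je_i\in M\qquad\text{for all }i,j.
\end{equation}
Let $K$ be the fraction field of $\calox$. As $F\ne0$, the first of these
relations shows that the $m$ vectors $\eta_k\vp$ span $K^m$. Hence they are a
basis of $K^m$ over $K$, and of $M$ over $\calox$.

By the chain rule, $\xi(F)=\sum_jF_jv_j$ for $v=J(\xi)$. It therefore suffices to
show, for $v\in\calox^m$, that
\[
v\in M\quad\Longleftrightarrow\quad F\text{ divides }\sum_jF_jv_j.
\]
The generators $\eta_k\vp$ satisfy the condition on the right, since $f$ divides
$\eta_k(f)$. Conversely, suppose that $\sum_jF_jv_j=hF$ with $h\in\calox$. By
\eqref{eqn:trivial}, $M$ contains $Fv$ and also
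\begin{equation}
\label{eqn:koszul}
F_iv=\sum_jv_j\,(F_ie_j-F_je_i)+h\,Fe_i\qquad(i=1,\dots,m).
\end{equation}
So if we write $v=\sum_kc_k\,\eta_k\vp$ with $c_k\in K$, then all the products
$Fc_k$ and $F_ic_k$ lie in $\calox$. The denominator of $c_k$, in lowest terms,
thus divides each of $F,F_1,\dots,F_m$. Its zero set lies in $\vp^{-1}(\Sigma)$,
so it is a unit by \ref{sit:facts}\eqref{fact:ufd}. Hence $v\in M$.
\end{proof}

We first deduce the general form of the lifting theorem.

\begin{theorem}[{Buchweitz--Pike \cite[Theorem 3.4]{BP}}]
\label{thm:general}
In the setting of \ref{sit:setup}, suppose that $f\vp\neq0$, and let $g\in\calox$
be a reduced function with the same zero set as $f\vp$. Assume that
\begin{enumerate}[\rm(a)]
\item\label{hyp:vertical}
$T^0_{X/S}$ is a free $\calox$--module,
\item\label{hyp:lift}
$\delta_{KS}(\eta)=0$ for every $\eta\in\Der_S(-\log f)$, and
\item\label{hyp:codim}
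$\vp^{-1}(\Sigma)$ has codimension at least $2$ in $X$.
\end{enumerate}
Then $g$ defines a free divisor, and
\begin{equation}
\label{eqn:decomp}
\Der_X(-\log g)=\Der_X(-\log f\vp)\cong T^0_{X/S}\oplus\vp^*\Der_S(-\log f).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{hyp:lift}, each $\eta_k$ has a lift $\xi_k$. Since $J$ maps
$\xi_1,\dots,\xi_m$ to a basis of $M$, Lemmas \ref{lem:mult} and \ref{lem:key}
give
\[
\Der_X(-\log g)=\Der_X(-\log F)=J^{-1}(M)
=\ker J\oplus\bigoplus_{k=1}^m\calox\,\xi_k.
\]
The last sum is free on the $\xi_k$, and $\xi_k\mapsto1\otimes\eta_k$ identifies
it with $\vp^*\Der_S(-\log f)=\calox\otimes_{\calos}\Der_S(-\log f)$. The summand
$\ker J=T^0_{X/S}$ is free by \eqref{hyp:vertical}.
\end{proof}

The second form replaces \eqref{hyp:vertical} and \eqref{hyp:codim} by one
condition on $\vp$ alone.

\begin{theorem}[{Buchweitz--Pike \cite[Theorem 3.5]{BP}}]
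\label{thm:cm}
In the setting of \ref{sit:setup}, assume \eqref{hyp:lift} and that
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item\label{hyp:cm}
$T^1_{X/S}$ is a Cohen--Macaulay $\calox$--module of codimension $2$.
\end{enumerate}
Then $f\vp$ is nonzero and reduced, it defines a free divisor, and
\eqref{eqn:decomp} holds with $g=f\vp$.
\end{theorem}

\begin{proof}
The chain rule $d_xF=d_{\vp(x)}f\circ d_x\vp$ shows that
\begin{equation}
\label{eqn:sing}
\vp^{-1}(\Sigma)\ \subseteq\ \Sigma(F)\ \subseteq\ C(\vp)\cup\vp^{-1}(\Sigma).
\end{equation}
The set on the right has codimension at least $2$. For $C(\vp)$ this follows from
\eqref{hyp:cm}, and for $\vp^{-1}(\Sigma)\setminus C(\vp)$ from
\ref{sit:facts}\eqref{fact:reduced} and \eqref{fact:submersion}, as $f$ is
reduced. Hence \eqref{hyp:codim} holds, and $F$ is nonzero and reduced by
\ref{sit:facts}\eqref{fact:reduced}. Applying \ref{sit:AB} to $J$ gives
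\eqref{hyp:vertical}, so Theorem \ref{thm:general} applies with $g=F$.
\end{proof}

\begin{remark}
Hypothesis \eqref{hyp:vertical} was used only in the last sentence of the proof
of Theorem \ref{thm:general}. Thus \eqref{eqn:decomp} holds without it, and under
the remaining hypotheses \eqref{hyp:vertical} is also necessary for $g$ to define
a free divisor, since a direct summand of a finite free $\calox$--module is free.
\end{remark}

\begin{example}
Denominators can occur when \eqref{hyp:codim} fails. Take $f=s_1s_2(s_1+s_2)$,
with basis $\eta_1=s_1\partial_1+s_2\partial_2$ and
$\eta_2=s_2(s_1+s_2)\partial_2$, and take $\vp(x,y)=(x,xy)$. Then $T^0_{X/S}=0$,
and the basis lifts to $x\partial_x$ and $xy(1+y)\partial_y$. The vector field
$y\partial_y$ is logarithmic along $F=x^3y(1+y)$, but
\[
J(y\partial_y)=(0,xy)=\frac{1}{x(1+y)}\,\eta_2\vp\notin M.
\]
The denominator vanishes precisely on the germ $\vp^{-1}(\Sigma)=V(x)$.
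\end{example}

\section{Dropping the lifting condition}
\label{sec:nolifts}

We keep the setting of \ref{sit:setup}, but no longer assume \eqref{hyp:lift}.
The role of $T^1_{X/S}$ then passes to its quotient
\[
N=\calox^m/(\Image J+M),
\]
which equals $T^1_{X/S}$ when \eqref{hyp:lift} holds. This is the extended normal
space of $\vp$ for Damon's $\mathcal K_{V(f)}$--equivalence, and its support is
the set where $\vp$ is not \emph{algebraically transverse} to $V(f)$; see
\cite[\S2]{Mond}. For $n>2$ and $\supp N\subseteq\{0\}$, the criterion below is
\cite[Proposition 2.2(3)]{Mond}. The device of composing $\vp$ with flows is
adapted from \cite[\S4]{BP}, where it is used for Euler vector fields.

\begin{theorem}
\label{thm:nolifts}
Suppose that $\supp N$ has codimension at least $2$. Then $f\vp$ is nonzero and
reduced, and it defines a free divisor if and only if $N$ is Cohen--Macaulay of
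codimension $2$.
\end{theorem}

\begin{proof}
Let $\Phi^k_t$ be the local flow of $\eta_k$, and write $\eta_k(f)=a_kf$.
Integrating this equation gives
$f\Phi^k_t=\exp\bigl(\int_0^ta_k\Phi^k_\tau\,d\tau\bigr)\cdot f$. Hence the germ
\[
\theta:X\times(\CC^m,0)\to S,\qquad
\theta(x,t)=\Phi^1_{t_1}\circ\dots\circ\Phi^m_{t_m}(\vp(x)),
\]
pulls $f$ back to a unit times $F$, and $\Sigma(f\theta)=\Sigma(F)\times(\CC^m,0)$.
Along $t=0$, the Jacobian matrix of $\theta$ is
$(J\mid\eta_1\vp,\dots,\eta_m\vp)$, a presentation matrix of $N$. So for
$x\notin\supp N$ the map $\theta$ is a submersion near $(x,0)$, and there
$\Sigma(f\theta)=\theta^{-1}(\Sigma)$ has codimension at least $2$. Thus
$\Sigma(F)$ has codimension at least $2$ outside $\supp N$, and by hypothesis
everywhere. It follows that $F$ is nonzero and reduced.

By the first inclusion in \eqref{eqn:sing}, which holds for any $\vp$, Lemma
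\ref{lem:key} now applies. It shows that
\[
T^0_X\oplus M\longrightarrow\calox^m,\qquad(\xi,v)\longmapsto J(\xi)-v,
\]
is a map of finite free modules whose kernel is isomorphic to
$J^{-1}(M)=\Der_X(-\log F)$. Its cokernel is $N$, and \ref{sit:AB} completes the
proof.
\end{proof}

\begin{corollary}
\label{cor:euler}
Let $E_1,\dots,E_r\in\Der_S(-\log f)$ be such that
$\Der_S(-\log f)\subseteq\ker\delta_{KS}+\sum_i\calos E_i$. If
\[
\calox^m\Big/\Bigl(\Image J+\sum_i\calox\cdot E_i\vp\Bigr)
\]
is Cohen--Macaulay of codimension $2$, then $f\vp$ defines a free divisor.
\end{corollary}

\begin{proof}
Each $E_i\vp$ lies in $M$, and $M\subseteq\Image J+\sum_i\calox\cdot E_i\vp$ by
assumption. So the displayed module is $N$, and Theorem \ref{thm:nolifts}
applies.
\end{proof}

\begin{remark}
If $f$ is weighted homogeneous, then its Euler vector field
$E=\sum_iw_is_i\partial_i$ is logarithmic, and the case $r=1$, $E_1=E$ of
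Corollary \ref{cor:euler} is \cite[Corollary 4.2]{BP}. Taking several Euler
vector fields gives the multi-weighted version described later in the same
section of that paper. Corollary \ref{cor:euler} itself requires no homogeneity.
\end{remark}

\end{document}
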